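# The Clebsch–Gordan Problem for the Parabosonic Hopf Algebra with $n$ Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hopf algebra of $n$ parabosonic oscillators, which is $sl_{-1}(2)$ when $n=1$, is considered. For the tensor product of two Fock modules of arbitrary complex orders, the norms of all lowest weight vectors are found in product form. This yields the Clebsch–Gordan series and the exact range of its validity. The Clebsch–Gordan coefficients (CGC) of rectangular $gl(n)$ type are expressed through symmetric polynomials in $n$ variables that extend the dual $-1$ Hahn polynomials. These polynomials, their weights and their norms are given explicitly. A closed generating function is obtained for the CGC of all types.

## 1 Introduction

Coupling two oscillators is a classical source of orthogonal polynomials. For the parabosonic oscillator, whose Hopf algebra is $sl_{-1}(2)$, Tsujimoto, Vinet and Zhedanov [1] showed that the CGC of two discrete series representations are dual $-1$ Hahn polynomials, and they gave a generating function. The algebra behind this result was identified in [2]. Further generating functions and convolution identities appear in [3, 4]. These works all concern a single mode.

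Green's parabosons [5] have any number $n$ of modes. They generate the Lie superalgebra $osp(1|2n)$ [6], and a Hopf algebra once an involution is adjoined [7]. The Fock modules were constructed by Lievens, Stoilova and Van der Jeugt [8], and were recently shown to carry an action of $osp(2|2n)$ [9]. To our knowledge their CGC have not been determined for $n>1$.

The purpose of this paper is to extend the theorem of [1] to all $n$ and all complex orders. Theorem 1 gives the normalized Clebsch–Gordan series, with a necessary and sufficient condition for complete reducibility. Theorem 2 gives the CGC of rectangular $gl(n)$ type in terms of dual $-1$ Hahn polynomials in $n$ variables. Theorem 3 gives a generating function for the CGC of every type. When $n=1$ every type is rectangular. The other types occur with multiplicities, and for them we obtain the generating function but no formula in terms of orthogonal polynomials.

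The closest results in higher rank concern holomorphic discrete series of Lie groups, where the analogue of our norm formula is due to Peng and Zhang [10] and Nakahama [11]. The idea of matching invariant operators with Okounkov's interpolation polynomials comes from work on Shimura operators [12, 13]. That work uses the limit $q\to1$, whereas we need $q\to-1$. Our polynomials are symmetric, like those of van Diejen and Stokman [14]. They are of a different kind from the multivariate polynomials obtained by coupling many one-mode representations, as in [15].

## 2 Definition of the algebra and its relation with $osp(1|2n)$

Let $\mathcal P_n$ be generated by $b_1^\pm,\dots,b_n^\pm$ and $R$, with the relations
$$[\{b_i^\xi,b_j^\eta\},b_k^\epsilon]=(\epsilon-\xi)\delta_{ik}b_j^\eta+(\epsilon-\eta)\delta_{jk}b_i^\xi,\qquad \{R,b_i^\pm\}=0,\qquad R^2=1,$$
where $\xi,\eta,\epsilon=\pm1$. The coproduct is
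$$\Delta(b_i^\pm)=b_i^\pm\otimes R+1\otimes b_i^\pm,\qquad \Delta(R)=R\otimes R .$$
The $b_i^\pm$ and their anticommutators span $osp(1|2n)$, and the $J_{ij}=\frac12\{b_i^+,b_j^-\}$ span $gl(n)$. We write $U^+$ for the algebra generated by the $b_i^+$. A vector is *singular* if all the $b_i^-$ annihilate it.

All partitions have at most $n$ parts. For $p\in\mathbb C$, let $L(p;\kappa)$ be the irreducible module whose singular vectors form the irreducible $gl(n)$-module of highest weight $(\kappa_i+p/2)$, with $R=(-1)^{|\kappa|}$ on them. The Fock module of order $p$ is $V(p)=L(p;\emptyset)$. For $n=1$ we recover $sl_{-1}(2)$, and $V(2\mu+1)$ with $\mu>-1/2$ is the discrete series used in [1].

A box $(i,j)\in\lambda$ has arm $\lambda_i-j$, leg $\lambda'_j-i$, and hook length equal to arm + leg + 1. Let $h_\lambda$ be the product of all hook lengths, and $h^{\rm o}_\lambda$ the product over the boxes with odd arm. Put
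$$[p]_\lambda=\prod_{\substack{(i,j)\in\lambda\\ j\ \rm odd}}(p+j-i),\qquad H_\lambda(s)=\prod_{\substack{(i,j)\in\lambda\\ \lambda_i-j\ \rm even}}(s+\lambda_i+j-\lambda'_j-i).\tag{2.1}$$
Both are monic of degree $e(\lambda)=\sum_i\lceil\lambda_i/2\rceil$. We set $\sigma_\lambda=(-1)^{e(\lambda)}$.

## 3 The Fock–Bargmann realization and its relation with $osp(2|2n)$

Let $\mathcal F$ be the algebra of polynomials in $x=(z,\theta)$. Here $z$ is a symmetric $n\times n$ matrix of commuting variables of degree 2, and $\theta$ is a column of $n$ Grassmann variables of degree 1. Let $\partial_i=\partial/\partial\theta_i$, and define the derivations $\partial_{ij}$ by $\partial_{ij}z_{kl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Put
$$E_{ij}=\sum_kz_{ik}\partial_{jk}+\theta_i\partial_j,\qquad J_{ij}=E_{ij}+\tfrac p2\delta_{ij},\qquad M=\sum_k\theta_k\partial_k-\tfrac p2,$$
$$\alpha_i^-=\sum_k\theta_k\partial_{ik},\qquad \alpha_i^+=p\theta_i+\sum_k\theta_kE_{ik},\qquad \beta_i^-=\partial_i,\qquad \beta_i^+=\sum_kz_{ik}\partial_k .$$
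These operators are of first order, so their brackets can be checked on $1$, $z_{ab}$ and $\theta_a$. The $\alpha$'s anticommute among themselves, as do the $\beta$'s, and
$$\{\alpha_i^-,\beta_j^+\}=J_{ji}+\delta_{ij}M,\qquad \{\beta_i^-,\alpha_j^+\}=J_{ji}-\delta_{ij}M,$$
$$\{\alpha_i^-,\beta_j^-\}=\partial_{ij},\qquad \{\alpha_i^+,\beta_j^+\}=K_{ij}.$$
Here $K_{ij}=K_{ji}$ is $pz_{ij}$ plus the derivation
$$z_{ab}\mapsto z_{ia}z_{jb}+z_{ib}z_{ja},\qquad \theta_a\mapsto z_{ia}\theta_j+z_{ja}\theta_i .$$
The other brackets follow from $gl(n)$ covariance, $[M,\alpha]=\alpha$, $[M,\beta]=-\beta$ and the Jacobi identity. We obtain a representation of $osp(2|2n)$, with even part $sp(2n)\oplus\mathbb CM$ (compare [9]). The algebra $\mathcal P_n$ acts by
$$b_i^\pm=\alpha_i^\pm+\beta_i^\pm,\qquad R=(-1)^{\deg}.$$

Under the $E_{ij}$, the space $\mathbb C[z]$ contains each partition with even parts exactly once. By the Pieri rule, $\mathcal F=\bigoplus_\lambda F_\lambda$ contains every partition exactly once, and the degree of $F_\lambda$ in $\theta$ is the number of odd parts of $\lambda$. Hence $f(-x)=\sigma_\lambda f(x)$ on $F_\lambda$. It also follows that $\theta_i$ and $\alpha_i^+$ add to $\lambda$ a box in an odd column, while $\beta_i^+$ adds one in an even column. By the Poincaré–Birkhoff–Witt (PBW) theorem, $U^+\cong\mathcal F$ as $gl(n)$-modules.

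The operator $C=\frac12\sum E_{kl}E_{lk}$ equals $\sum_{(i,j)\in\lambda}(\frac n2+j-i)$ on $F_\lambda$, and $\alpha_k^+=(p-\frac n2)\theta_k+[C,\theta_k]$. So the component of $\alpha_k^+$ that adds the box $(i,j)$ is $p+j-i$ times the same component of $\theta_k$. If $D_p$ is the operator equal to $[p]_\lambda$ on $F_\lambda$, then
$$b_k^+D_p=D_p(\theta_k+\beta_k^+).\tag{3.1}$$

Let $(\cdot,\cdot)$ be the symmetric bilinear form with $(1,1)=1$ for which $\theta_i$ and $z_{ij}$ are adjoint to $\partial_i$ and $\partial_{ij}$. It is positive definite on real polynomials, the $F_\lambda$ are mutually orthogonal, and $\theta_k+\beta_k^+$ is adjoint to $b_k^-$. By (3.1), the image of $D_p$ is a submodule, on which $b_k^+$ and $b_k^-$ are adjoint for the nondegenerate form
$$\langle f,g\rangle=(f,g)/[p]_\lambda,\qquad f,g\in F_\lambda .$$
The only singular vectors of $\mathcal F$ are the constants, so every nonzero submodule contains $1$. The orthogonal complement of the submodule generated by $1$ is therefore zero, and
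$$V(p)=\bigoplus_{[p]_\lambda\ne0}F_\lambda .$$
This module is unitary exactly for $p\in\{0,1,\dots,n-1\}\cup(n-1,\infty)$, as is known from [8].

## 4 Interpolation polynomials in the limit $q\to-1$

We recall Okounkov's polynomials [16], in the form given in [17, Sections 5.3, 6.1, 6.2]. With $\{v\}=v+v^{-1}$,
$$P^*_\tau(v)=\sum_T\psi_T(q,t)\prod_{(i,j)\in\tau}\big(\{v_{T(i,j)}\}-\{aq^{j-1}t^{n+1-i-T(i,j)}\}\big).$$
The sum runs over the fillings of $\tau$ by $1,\dots,n$ that decrease weakly along rows and strictly down columns. The weight $\psi_T$ is the product, over the horizontal strips $\mu/\nu$ formed by equal entries, of
$$\psi_{\mu/\nu}=\prod_\square\frac{B_\nu(\square)}{B_\mu(\square)},\qquad B(\square)=\frac{1-q^{\rm arm}t^{{\rm leg}+1}}{1-q^{{\rm arm}+1}t^{\rm leg}} .$$
Here $\square$ runs over the boxes of $\nu$ in the columns that do not meet the strip.

The sum $\sum_T\psi_T\prod y_{T(i,j)}$ is the monic Macdonald polynomial $P_\tau(y;q,t)$. The polynomial $P_\tau^*$ is symmetric, and it vanishes at $v_i=aq^{\kappa_i}t^{n-i}$ unless $\tau\subset\kappa$. Its value for $\kappa=\tau$ is
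$$\prod_{(i,j)\in\tau}\frac{(1-q^{\tau_i-j+1}t^{\tau_j'-i})(1-a^2q^{\tau_i+j-1}t^{2n-\tau'_j-i})}{aq^{\tau_i}t^{n-i}} .\tag{4.1}$$

We substitute in these rational identities
$$t=e^\varepsilon,\qquad q=-e^\varepsilon,\qquad a=\mathrm i\,e^{\varepsilon((s+1)/2-n)},\qquad \{v_k\}=-2\mathrm i\varepsilon y_k ,$$
and let $\varepsilon\to0$.

We first check that $\psi_T$ has a finite limit $\psi^0_T$. A box of hook length $h$ has $B=(-\tanh\frac{\varepsilon h}2)^{\pm1}$, with the upper sign for an even arm. The columns of length $k$ that miss the strip are those with $\mu_{k+1}<j\le\nu_k$. Put
$$c_k=\sum_{i\le k}\big((-1)^{\nu_i}-(-1)^{\mu_i}\big),\qquad o_k=c_k-(-1)^{\mu_{k+1}},$$
so that $o_{k-1}=c_k-(-1)^{\nu_k}$. The order of $\psi_{\mu/\nu}$ in $\varepsilon$ is
$$\frac12\sum_{k=1}^nc_k\big((-1)^{\nu_k}-(-1)^{\mu_{k+1}}\big)=\frac14\sum_{k=1}^n(o_k^2-o_{k-1}^2)=\frac{o_n^2-1}4 .$$
This is nonnegative because $o_n$ is odd.

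We may thus define symmetric polynomials and a grid by
$$I_\tau(y;s)=\frac{\sigma_\tau}{h^{\rm o}_\tau}\sum_T\psi^0_T\prod_{(i,j)\in\tau}\Big(y_{T(i,j)}-(-1)^j\big(j-i-T(i,j)+\tfrac{s+1}2\big)\Big),\tag{4.2}$$
$$y_i(\kappa;s)=(-1)^{\kappa_i+1}\big(\kappa_i-i+\tfrac{s+1}2\big).$$
The argument $s$ will usually be omitted. The leading form of $I_\tau$ is $(\sigma_\tau/h_\tau^{\rm o})\lim P_\tau$. It does not depend on $s$, and the $I_\tau$ form a basis of the symmetric polynomials. Dividing $P^*_\tau$ and (4.1) by $(-2\mathrm i\varepsilon)^{|\tau|}$, we find in the limit
$$I_\tau(y(\kappa))=0\quad\text{unless }\tau\subset\kappa,\qquad I_\tau(y(\tau))=\sigma_\tau H_\tau(s).\tag{4.3}$$

One structure constant will be needed. Let $\Lambda=(N^n)$. For $\tau\subset\Lambda$ put $\tau^c_i=N-\tau_{n+1-i}$ and
$$\omega_\tau=\frac1{h_\tau}\prod_{\substack{(i,j)\in\tau\\ j\ \rm odd}}(n+j-i)\prod_{\substack{(i,j)\in\tau\\ N-j\ \rm odd}}(N+i-j),\qquad \chi_\tau=\sigma_\tau\sigma_{\tau^c}\sigma_\Lambda=(-1)^{(N+1)|\tau^c|}.$$

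**Lemma 1.** *The coefficient of $I_\Lambda$ in $I_\tau I_{\tau^c}$ is $\chi_\tau\omega_\tau$.*

*Proof.* Only the leading forms matter. We have $P_{\tau^c}(y)=(y_1\cdots y_n)^NP_\tau(y^{-1})$. Hence the coefficient of $P_\Lambda$ in $P_\tau P_{\tau^c}$ is the squared norm of $P_\tau$ for the normalized scalar product on the torus. By [18, VI.9] (see also [19, Section 2]) it is
$$\prod_{(i,j)\in\tau}\frac{1-q^{j-1}t^{n+1-i}}{(1-q^jt^{n-i})B_\tau(i,j)}\ \longrightarrow\ \frac{(h_\tau^{\rm o})^2}{h_\tau}\prod_{(i,j)\in\tau}(n+j-i)^{(-1)^{j+1}} .$$

The formula for $C^-_{m^n-\lambda}$ in [19, Section 2] states that two multisets coincide. The first consists of the pairs (arm, leg) of $\Lambda$ and of $\tau$. The second consists of those of $\tau^c$, together with $(j-1,n-i)$ and $(N-j,i-1)$ for $(i,j)\in\tau$. Keeping the pairs with odd first entry, we get
$$\frac{h^{\rm o}_\Lambda h^{\rm o}_\tau}{h^{\rm o}_{\tau^c}}=\prod_{\substack{(i,j)\in\tau\\ j\ \rm even}}(n+j-i)\prod_{\substack{(i,j)\in\tau\\ N-j\ \rm odd}}(N+i-j).$$
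Multiplying the limit above by $\chi_\tau h^{\rm o}_\Lambda/(h^{\rm o}_\tau h^{\rm o}_{\tau^c})$ gives the claim. ∎

## 5 Coproduct and the Clebsch–Gordan series

Take two copies of $\mathcal F$, with orders $p_1,p_2$ and variables $x,x'$, and put $s=p_1+p_2$. We identify $f\otimes g$ with $g(x')f(x)$, where $\theta$ and $\theta'$ anticommute. Then $\Delta(b_i^\pm)$ is the sum of the operators $b_i^\pm$ in $x$ and in $x'$. The whole of $osp(2|2n)$ acts by such sums. We give $V(p_1)\otimes V(p_2)$ the product form $\langle\cdot,\cdot\rangle$. A vector has *type* $\nu$ if it lies in the $F_\nu$-isotypic component for the total $E_{ij}$.

The rule
$$xx'=(z+z'+\theta\theta'^\top-\theta'\theta^\top,\ \theta+\theta')$$
is a group law with $x^{-1}=-x$, and the $b_i^-$ generate its left translations. In the coordinates $x'^{-1}x$ and $x'$, the operators $\Delta(b_i^-)$ act on $x'$ alone. The singular vectors of $\mathcal F\otimes\mathcal F$ are therefore
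$$\Phi_f=f(x'^{-1}x)=f(z-z'+\theta\theta'^\top-\theta'\theta^\top,\ \theta-\theta'),\qquad f\in\mathcal F .$$

Let $f\in F_\kappa$ be nonzero. By the Littlewood–Richardson rule, $\Phi_f$ has components only in the $F_\lambda\otimes F_\mu$ with $\lambda,\mu\subset\kappa$. Its extreme components are $f\otimes1$ and $\sigma_\kappa\,1\otimes f$. Thus $\Phi_f$ lies in $V(p_1)\otimes V(p_2)$ exactly when $[p_1]_\kappa[p_2]_\kappa\neq0$. We call such $\kappa$ *admissible*.

**Theorem 1.** *Let $p_1,p_2\in\mathbb C$. For admissible $\kappa$ and $f,g\in F_\kappa$,*
$$\langle\Phi_f,\Phi_g\rangle=\frac{H_\kappa(s)}{[p_1]_\kappa[p_2]_\kappa}\,(f,g).\tag{5.1}$$
*The module $V(p_1)\otimes V(p_2)$ is completely reducible if and only if $H_\kappa(s)\ne0$ for every admissible $\kappa$. In that case, which includes all pairs of unitary Fock modules,*
$$V(p_1)\otimes V(p_2)=\bigoplus_{\kappa\ \rm admissible}L(s;\kappa).\tag{5.2}$$

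The proof occupies the rest of this section.

We first show that complete reducibility is equivalent to nondegeneracy of the form on the space $S$ of singular vectors. This is Mudrov's criterion [20], and we include the argument for our setting. Write $V=V(p_1)\otimes V(p_2)$ and $V_+=\sum_i\Delta(b_i^+)V$, so that $V_+=S^\perp$. Let $S_\kappa$ be the part of $S$ of type $\kappa$.

The singular vectors of an irreducible summand lie in its lowest degree. So complete reducibility implies $S\cap V_+=0$.

Conversely, suppose $S\cap V_+=0$. Then $V=S\oplus V_+$, so $V$ is the sum of the submodules $L_\kappa=U^+S_\kappa$. They are mutually orthogonal, because $L_\mu\subset S_\mu+V_+$ is orthogonal to $S_\kappa$ for $\mu\ne\kappa$. Hence the sum is direct and each $L_\kappa$ is nondegenerate. A proper submodule of $L_\kappa$ misses the lowest degree, so it is orthogonal to $L_\kappa$ and vanishes. This gives (5.2).

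It remains to prove (5.1). Both sides are rational in $p_1,p_2$ and regular wherever $\kappa$ is admissible. We may therefore assume that **$p_1,p_2$ are real and greater than $n-1$.** The form is then positive, so $\mathcal F\otimes\mathcal F=\bigoplus_\kappa L_\kappa$.

Let $\Pi_\kappa$ be the orthogonal projection onto $L_\kappa$. For a symmetric polynomial $\phi$ put
$$\widehat\phi=\sum_\kappa\phi(y(\kappa))\,\Pi_\kappa .$$
When $n=1$, the operator $\widehat y$ is the total Casimir operator of [1], which is tridiagonal in the uncoupled basis. The next lemma extends this property.

**Lemma 2.** *If $\deg\phi\le r$, then $\widehat\phi$ raises the degree of the first factor by at most $r$. The part that raises it by exactly $r$ depends only on $p_1$ and on the homogeneous part of degree $r$ of $\phi$.*

*Proof.* The power sums generate the symmetric polynomials. It is thus enough to treat, for $k\geq1$,
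$$\sum_iy_i^{2k}\qquad\text{and}\qquad\sum_i(y_i+\tfrac12)^{2k}-\sum_iy_i^{2k},$$
which have degrees $2k$ and $2k-1$.

We use the Harish-Chandra and Chevalley isomorphisms for $osp$ [21, Section 2.2]. They provide even central elements $C_k\in U(osp(1|2n))$ and $C_k'\in U(osp(2|2n))$ of order $2k$, whose eigenvalues on a highest weight vector are
$$\sum_{i=1}^n\xi_i^{2k}\qquad\text{and}\qquad\sum_{i=1}^n\xi_i^{2k}-\xi_0^{2k}.$$
Here $\xi$ is the weight plus the Weyl vector $\rho$, and $\xi_0$ is its $so(2)$ coordinate. The same polynomials are the restrictions of the symbols of $C_k$ and $C'_k$ to the Cartan subalgebras.

For $osp(1|2n)$ take as positive root vectors $b_i^-$, $\partial_{ij}$ and the $E_{ij}$ with $i<j$. Then $\rho_i=\frac12-i$, so $C_k$ equals $\sum_iy_i(\kappa)^{2k}$ on $L_\kappa$.

The element $C'_k$ is also a scalar on $L_\kappa$, since $S$ is multiplicity free. It preserves the total degree in $\theta,\theta'$. For $f\in F_\kappa$, the part of $\Phi_f$ of lowest such degree is $f(z-z',\theta-\theta')$, so this vector has the same eigenvalue. On such vectors the total $\beta_i^+$ acts by $f\mapsto\beta_i^+f$. The common kernel of the $\beta_i^+$ is $\mathbb C[z]$, because $\det z$ is not a zero divisor. Repeated application of the $\beta_i^+$ therefore leads to a nonzero vector $g(z-z')$ with $g\in F_{\bar\kappa}$, where $\bar\kappa_i=2\lceil\kappa_i/2\rceil$. Using $gl(n)$, we may take $g$ of highest weight.

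This vector is of highest weight for the positive root vectors $\beta_i^\pm$, $\partial_{ij}$ and $E_{ij}$, $i<j$. Now $\rho_i=-i$ for $i\ge1$, and $\xi_0$ does not depend on $\kappa$. Since
$$(\bar\kappa_i+\tfrac s2-i)^2=(y_i(\kappa)+\tfrac12)^2,$$
the element $C'_k$ equals $\sum_i(y_i(\kappa)+\frac12)^{2k}$ on $L_\kappa$, up to an additive constant independent of $\kappa$.

The generators of $osp(2|2n)$ have degrees between $-2$ and $2$. Both central elements are combinations of PBW monomials of degree $0$ and length at most $2k$. Such a monomial acts by distributing its letters between the two factors. A term that raises the first degree by $r$ needs at least $\lceil r/2\rceil$ letters in each factor, so $r\le2k$. If $r$ is $2k$ or $2k-1$, the second factor receives exactly $k$ letters, all of negative degree. These are among $\alpha_i^-,\beta_i^-,\partial_{ij}$ and do not involve $p_2$.

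Finally, if $r=2k$, all $2k$ letters have degree $\pm2$ and lie in $sp(2n)$. These terms are determined by the restriction of the symbol to $sp(2n)$. For $C_k$ and $C'_k$ the restrictions are invariant and agree on the Cartan subalgebra, so they are equal. Hence these terms cancel in $C'_k-C_k$. ∎

We can now prove (5.1). By Schur's lemma, $\langle\Phi_f,\Phi_g\rangle=\mathcal N_\kappa(f,g)$ on $F_\kappa$, with $\mathcal N_\kappa>0$. The module $L_\mu$ contains only types $\nu\supset\mu$, and it contains the type $\mu$ only in $S_\mu$. For $f\in F_\kappa$, (4.3) therefore gives
$$\widehat I_\kappa(1\otimes f)=\sigma_\kappa H_\kappa(s)\,\Pi_\kappa(1\otimes f)=\frac{H_\kappa(s)}{[p_2]_\kappa\,\mathcal N_\kappa}\,\Phi_f .$$
Apply Lemma 2 to the component $f\otimes1$. Since the leading form of $I_\kappa$ is independent of $s$, the last fraction is independent of $p_2$.

Let $p_2\to\infty$. Then $H_\kappa(s)/[p_2]_\kappa\to1$. Only the component $f\otimes 1$ of $\Phi_f$ keeps a nonzero norm, so $\mathcal N_\kappa\to1/[p_1]_\kappa$. The fraction thus equals $[p_1]_\kappa$. This proves (5.1) and Theorem 1, and it shows that
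$$\widehat I_\kappa(1\otimes f)=[p_1]_\kappa\Phi_f,\qquad f\in F_\kappa.\tag{5.3}$$

As an example, let $n\ge2$ and suppose that neither order is an integer $\le n-1$. All $\kappa$ are then admissible. By (2.1), complete reducibility fails exactly when $s$ is an integer $\le 2n-2$. The rectangles $(k^n)$ already produce all these values.

## 6 The Clebsch–Gordan coefficients and the dual $-1$ Hahn polynomials in $n$ variables

We keep $p_1,p_2>n-1$ for the moment. For $g\in\mathcal F$, let $g_\tau(x,x')$ be the component of $g(x'x)$ in $F_\tau\otimes\mathcal F$. By Schur's lemma there are numbers $\binom\nu\tau$, independent of the orders, such that
$$g_\tau(x,x)=\binom\nu\tau g(x),\qquad g\in F_\nu .\tag{6.1}$$
The same numbers arise if the $F_\tau$-component is taken in $x'$ instead, because $g(x'x)=\sigma_\nu\, g(x^{-1}x'^{-1})$.

**Lemma 3.** *For all $g\in\mathcal F$ and all $\tau,\nu$,*
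$$\widehat I_\tau(1\otimes g)=[p_1]_\tau\;g_\tau(x'^{-1}x,\,x'),\tag{6.2}$$
$$\binom\nu\tau=\lim_{s\to\infty}\frac{I_\tau(y(\nu))}{I_\tau(y(\tau))}.\tag{6.3}$$

*Proof.* As functions of $g$, both sides of (6.2) intertwine $b_i^-$ with $\Delta(b_i^-)$. Let $g\in F_\nu$ and set $x'=0$. The right side becomes $\delta_{\nu\tau}[p_1]_\tau g$. So does the left side: use (4.3) if $\tau\not\subset\nu$, Lemma 2 if $|\nu|>|\tau|$, and (5.3) if $\nu=\tau$.

The differences of the two sides thus form a space that is stable under the $\Delta(b_i^-)$ and vanishes at $x'=0$. If it were nonzero, it would contain some $\Phi_f\ne0$, whose value at $x'=0$ is $f\neq0$. This proves (6.2).

Now take a real nonzero $g\in F_\nu$ and put $w_\kappa=\|\Pi_\kappa(1\otimes g)\|^2/\|1\otimes g\|^2$. Pairing (6.2) with $1\otimes g$ involves only its value at $x=0$, and gives
$$\sum_{\kappa\subset\nu}w_\kappa\frac{I_\tau(y(\kappa))}{I_\tau(y(\tau))}=\frac{[p_1]_\tau}{H_\tau(s)}\binom\nu\tau .$$
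As $p_1\to\infty$, we have $w_\nu=[p_1]_\nu/H_\nu(s)\to1$, so the other $w_\kappa$ tend to $0$. Formula (6.3) follows by induction on $|\nu|$. ∎

We turn to the vectors of type $\Lambda=(N^n)$. The space $F_\Lambda$ is spanned by one real polynomial $d$ with $(d,d)=1$. The product $F_\lambda\otimes F_\mu$ contains $F_\Lambda$ once if $\lambda\subset\Lambda$ and $\mu=\lambda^c$, and not otherwise.

The *uncoupled* vectors are the components $d_\lambda\in F_\lambda\otimes F_{\lambda^c}$ of $d(x'x)$. In particular, $d_\emptyset=1\otimes d$ and $d_\Lambda=d\otimes1$. For $\kappa\subset\Lambda$, let $\sum_au_a\otimes f_a$ be a real vector spanning the copy of $F_\Lambda$ in $U^+\otimes F_\kappa$. The *coupled* vectors are
$$\Psi_\kappa=\sum_a\Delta(u_a)\Phi_{f_a}.$$

We define the *dual $-1$ Hahn polynomials in $n$ variables* by
$$R_\lambda(y)=\sum_{\tau\subset\lambda}\binom{\tau^c}{\lambda^c}\frac{I_\tau(y;s)}{[p_1]_\tau},\qquad\lambda\subset\Lambda .\tag{6.4}$$
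They are symmetric of degree $|\lambda|$, and they are explicit by (4.2) and (6.3). We also put
$$G_\kappa(s)=\sigma_{\kappa^c}H_{\kappa^c}(2n-2N-s).$$

**Theorem 2.** *The $\Psi_\kappa$ can be normalized, independently of the orders, so that the following holds. Let $p_1,p_2\in\mathbb C$, let $\kappa\subset\Lambda$ be admissible, and let $\lambda\subset\Lambda$ satisfy $[p_1]_\lambda[p_2]_{\lambda^c}\ne0$. Then*
$$\langle d_\lambda,d_\lambda\rangle=\frac{\omega_\lambda}{[p_1]_\lambda[p_2]_{\lambda^c}},\qquad \langle\Psi_\kappa,\Psi_\kappa\rangle=\frac{H_\kappa(s)G_\kappa(s)}{\omega_\kappa[p_1]_\kappa[p_2]_\kappa},\qquad \langle\Psi_\kappa,d_\lambda\rangle=\frac{R_\lambda(y(\kappa))}{[p_2]_\kappa}.\tag{6.5}$$
*In particular, if both Fock modules are unitary, then $L(s;\kappa)$ contains the type $\Lambda$ exactly when $G_\kappa(s)\ne0$, and the CGC between unit vectors are*
$$W_{\lambda\kappa}=\left(\frac{\omega_\kappa\,[p_1]_\kappa\,[p_1]_\lambda\,[p_2]_{\lambda^c}}{\omega_\lambda\,[p_2]_\kappa\,H_\kappa(s)\,G_\kappa(s)}\right)^{1/2}R_\lambda(y(\kappa)).\tag{6.6}$$

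*Proof.* In the first four steps $p_1,p_2>n-1$, so that $H_\kappa(s)$ and $G_\kappa(s)$ are positive.

*Step 1: the polynomials.* Associativity gives
$$\sum_\lambda d_\lambda(x'\zeta,x'')=d(x''x'\zeta)=\sum_\tau d_\tau(\zeta,x''x').$$
Take the $F_{\lambda^c}$-component in $x''$ and then set $x''=x'$. By (6.1) and the remark after it,
$$d_\lambda(x'\zeta,x')=\sum_\tau\binom{\tau^c}{\lambda^c}d_\tau(\zeta,x').$$
By (6.3), the coefficient vanishes unless $\tau\subset\lambda$, and it equals $1$ for $\tau=\lambda$. Putting $\zeta=x'^{-1}x$ and using (6.2), we obtain
$$d_\lambda=\widehat R_\lambda\,d_\emptyset .\tag{6.7}$$

*Step 2: the uncoupled norms.* Inverting the triangular system (6.7) gives
$$\widehat I_\tau d_\emptyset\in[p_1]_\tau d_\tau+\operatorname{span}\{d_\lambda:\lambda\subsetneq\tau\}.$$
The exchange of $(x,p_1)$ with $(x',p_2)$ is an isomorphism of modules. It sends $d_{\tau^c}$ to $\chi_\tau d_\tau$, because $d(xx')=\sigma_\Lambda d(x'^{-1}x^{-1})$. Hence
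$$\widehat I_{\tau^c}d_\Lambda\in\chi_\tau[p_2]_{\tau^c}d_\tau+\operatorname{span}\{d_\lambda:\lambda\supsetneq\tau\}.$$

Consider the functional $\ell(\phi)=\langle d_\Lambda,\widehat\phi\,d_\emptyset\rangle$. The first inclusion and (4.3) show that $\ell(I_\tau)=\delta_{\tau\Lambda}$ for every partition $\tau$. So $\ell(\phi)$ is the coefficient of $I_\Lambda$ in $\phi$. By Lemma 1,
$$\chi_\tau\omega_\tau=\langle\widehat I_{\tau^c}d_\Lambda,\widehat I_\tau d_\emptyset\rangle=\chi_\tau[p_1]_\tau[p_2]_{\tau^c}\langle d_\tau,d_\tau\rangle .$$
This is the first formula of (6.5).

*Step 3: one matrix element of $\Pi_\kappa$.* Let $s^*=2n-2N-s$. For $\mu\subset\Lambda$ we have
$$y_{n+1-i}(\mu;s)=(-1)^{N+1}y_i(\mu^c;s^*).$$
By (4.3), the polynomial
$$\phi(y)=I_\kappa(y;s)\,I_{\kappa^c}\big((-1)^{N+1}y;s^*\big)$$
vanishes at $y(\mu)$ unless $\kappa\subset\mu$ and $\kappa^c\subset\mu^c$, that is, unless $\mu=\kappa$. Its value at $y(\kappa)$ is $\sigma_\kappa H_\kappa(s)G_\kappa(s)$. It has degree $nN$ and the same leading form as $\chi_\kappa I_\kappa I_{\kappa^c}$, so $\ell(\phi)=\omega_\kappa$. Therefore
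$$\langle d_\Lambda,\Pi_\kappa d_\emptyset\rangle=\frac{\sigma_\kappa\omega_\kappa}{H_\kappa(s)G_\kappa(s)}.\tag{6.8}$$

*Step 4: the coupled norms.* The components of $\Psi_\kappa$ in $\mathcal F\otimes1$ and $1\otimes\mathcal F$ are $\sum u_af_a\otimes1$ and $\sigma_\kappa\,1\otimes\sum u_af_a$. By (3.1) they equal
$$c\,\frac{[p_1]_\Lambda}{[p_1]_\kappa}\,d_\Lambda\qquad\text{and}\qquad\sigma_\kappa c\,\frac{[p_2]_\Lambda}{[p_2]_\kappa}\,d_\emptyset ,$$
with one constant $c$ that is independent of the orders. Since $\Pi_\kappa d_\emptyset$ is a multiple of $\Psi_\kappa$, (6.8) shows that $c\neq0$. We normalize $\Psi_\kappa$ by $c=\sigma_\kappa$. Then
$$\langle\Psi_\kappa,d_\emptyset\rangle=\frac1{[p_2]_\kappa},\qquad\langle\Psi_\kappa,d_\Lambda\rangle=\frac{\sigma_\kappa}{[p_1]_\kappa}.$$
The left side of (6.8) is the product of these two numbers divided by $\langle\Psi_\kappa,\Psi_\kappa\rangle$. This gives the second formula of (6.5). The third follows from (6.7).

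*Step 5: arbitrary orders.* The $d_\lambda$ do not depend on the orders, and $\Psi_\kappa$ depends on them polynomially. Moving the $\Delta(u_a)$ across the form shows that $\langle\Psi_\kappa,\Psi_\kappa\rangle$ is a polynomial in $s$ times the constant in (5.1). So all terms of (6.5) are rational functions that are regular under the stated conditions, and the identities persist. In the unitary case, $\Psi_\kappa$ is nonzero exactly when its norm is nonzero, and (6.6) follows. ∎

For $p_1,p_2>n-1$, expanding $d_\lambda$ and $d_\mu$ in the $\Psi_\kappa$ gives the orthogonality relation
$$\sum_{\kappa\subset\Lambda}\frac{\omega_\kappa\,[p_1]_\kappa}{[p_2]_\kappa H_\kappa(s)G_\kappa(s)}\,R_\lambda(y(\kappa))R_\mu(y(\kappa))=\frac{\omega_\lambda}{[p_1]_\lambda[p_2]_{\lambda^c}}\,\delta_{\lambda\mu},$$
with positive weights.

For $n=1$ and $p_i=2\mu_i+1$, the grid is $y(k)=(-1)^{k+1}(k+\mu_1+\mu_2+\frac12)$, the spectrum found in [1]. Comparing (6.6) with [1] shows that the $R_\lambda$ are then the dual $-1$ Hahn polynomials, up to normalization and an affine change of variable.

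Theorem 2 covers every rectangular type $(N^r)$, $r\le n$. Indeed, the $gl(n)$ highest weight vectors of this type involve only the first $r$ modes, and the theorem applies to $\mathcal P_r$.

For $p_1,p_2>n-1$, the rectangles are exactly the types whose coupled vectors are determined by $\kappa$ and the $gl(n)$ labels. To see this, note that a dimension count in (5.2) gives $L(s;\kappa)\cong U^+\otimes F_\kappa$. So $L(s;(1))$ contains the type $\nu$ once for each corner of $\nu$.

## 7 The Clebsch–Gordan problem in the Fock–Bargmann picture

All types can be treated at once by letting an exponential of the raising operators act on $\Phi_f$. For one mode, coherent states were used for this purpose in [3].

Let $u$ be a symmetric matrix of commuting parameters. Let $\eta$ be a column of Grassmann parameters that anticommute with all odd variables and operators. Put
$$X=\tfrac14\sum_{i,j}u_{ij}\{b_i^+,b_j^+\}+\sum_i\eta_ib_i^+ .$$
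The coefficients of the monomials in $u,\eta$ in $e^X$ form the symmetrized PBW basis of $U^+$. Hence the coefficients of $e^{\Delta(X)}\Phi_f$, for $f\in F_\kappa$, span the summand $L(s;\kappa)$ of (5.2). Introduce the matrices
$$Y=z-\theta\theta^\top,\qquad A=1-Yu+2\theta\eta^\top+Y\eta\eta^\top,$$
and let $Y',A'$ be the same expressions in $x'$.

**Theorem 3.** *For all $p_1,p_2\in\mathbb C$ and $f\in\mathcal F$, as formal series in $u$ and $\eta$,*
$$e^{\Delta(X)}\Phi_f=(\det A)^{-p_1/2}(\det A')^{-p_2/2}\,f\big(Z+\Theta\Theta^\top,\ \Theta\big),\tag{7.1}$$
*where*
$$Z=A^{-1}\big(Y-Y'^\top+2\theta\theta'^\top\big)(A'^\top)^{-1},\qquad\Theta=A^{-1}(\theta+Y\eta)-A'^{-1}(\theta'+Y'\eta).$$

*Proof.* By Section 3, $X$ acts on $\mathcal F$ as $D+p\big(\frac12\operatorname{tr}uY+\eta^\top\theta\big)$, where $D$ is the even derivation with
$$DY=(Yu-2\theta\eta^\top)Y,\qquad D\theta=(Yu-2\theta\eta^\top)\theta+Y\eta .$$
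Let $A_t$ be $A$ with $(u,\eta)$ replaced by $(tu,t\eta)$. Put $Y_t=A_t^{-1}Y$ and $\theta_t=A_t^{-1}(\theta+tY\eta)$. Then
$$A_t^{-1}\dot A_t=-Y_tu+2\theta_t\eta^\top .$$
It follows that $(Y_t,\theta_t)$ is the flow of $D$, and that
$$\frac d{dt}\log(\det A_t)^{-p/2}=p\big(\tfrac12\operatorname{tr}uY_t+\eta^\top\theta_t\big).$$
So $e^X$ is the substitution $Y\mapsto A^{-1}Y$, $\theta\mapsto A^{-1}(\theta+Y\eta)$, followed by multiplication by $(\det A)^{-p/2}$. The operator $e^{\Delta(X)}$ does this in both sets of variables.

The point $x'^{-1}x$ has $\theta$-coordinate $\theta-\theta'$ and $Y$-coordinate $Y-Y'^\top+2\theta\theta'^\top$. The substitution takes the first to $\Theta$. It takes the second to $Z$, because
$$YA'^\top-AY'^\top+2(\theta+Y\eta)(\theta'+Y'\eta)^\top=Y-Y'^\top+2\theta\theta'^\top .$$
This identity follows on inserting $A'^\top=1-uY'^\top-2\eta\theta'^\top-\eta\eta^\top Y'^\top$. ∎

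Expanding (7.1) in $u,\eta$ selects a coupled vector, and expanding further in $x,x'$ gives its coordinates in the uncoupled monomials. In the unitary case, multiplication by $\big([p_1]_\kappa[p_2]_\kappa/H_\kappa(s)\big)^{1/2}$ makes the embedding of $L(s;\kappa)$ isometric, by Theorem 1. Formula (7.1) thus generates the CGC of every $gl(n)$ type with respect to the PBW vectors of $L(s;\kappa)$. For $n>1$ these vectors are in general not mutually orthogonal.
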